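\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\on}{\operatorname}
\newcommand{\Hol}{\on{Hol}}
\newcommand{\gr}{\on{gr}}
\newcommand{\tr}{\on{tr}}
\renewcommand{\Re}{\on{Re}}
\renewcommand{\Im}{\on{Im}}
\newcommand{\hh}{\tfrac12}

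\begin{document}
\title{Symplectic leaves of the Adler--Gelfand--Dickey bracket}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

The symplectic leaves of the linear Poisson structure on real $n\times n$ matrices are easy to list: they are the connected components of the sets of matrices with a given Jordan form. The leaves of the Cartan--Dirac structure on the general linear group have the same description.

One would like to have such a list for the space $\LL$ of differential operators
\[ L=\p^n+u_1\p^{n-1}+\dots+u_n \]
with smooth real coefficients of period $1$. This space carries the (second) \emph{Adler--Gelfand--Dickey bracket} \cite{Ad,DS}. Its reduction to $u_1=0$ is the classical $W_n$-algebra, which for $n=2$ is the Virasoro algebra. Rotations of the circle are generated by the \emph{energy}
\[ E(L)=\int_0^1\big(\hh u_1^2-u_2\big)\,dt. \]
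There are two basic problems. The first is to classify the symplectic leaves. The second is to find the leaves on which the energy is bounded below; these are the classical counterparts of lowest weight representations.

For $n=2$, the leaves were classified by Lazutkin--Pankratova, Segal and Kirillov \cite{LP,Se,Ki}. The energy problem was studied by Witten \cite{Wi} and solved by Balog--Feh\'er--Palla \cite{BFP}. For general $n$, Ovsienko and Khesin \cite{OK} showed that the leaves correspond to homotopy classes of nondegenerate quasi-periodic curves, with monodromy in a fixed conjugacy class. These homotopy classes were counted by Khesin and B.~Shapiro \cite{KS1,KS2} for $n=3$, and by M.~Shapiro \cite{Sh} for closed curves. Bajnok and N\'ogr\'adi \cite{BN} studied the stable minima of the energy, with explicit results for $n\le3$. To our knowledge, the classification has remained open for $n\geq4$, and the energy problem for $n\ge3$.

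In this paper we solve both problems, for all $n\ge 3$ and all monodromies. There is one leaf for every conjugacy class of the universal cover of $\on{GL}_n^+(\R)$. In addition, there is one exceptional leaf for every Jordan form whose block sizes $m_1\ge m_2\ge\cdots$ satisfy, for all $j\geq 1$,
\begin{align*}
m_{2j}&\equiv m_{2j+1} \pmod 2 &&\text{at each positive eigenvalue},\\
m_{2j-1}&\equiv m_{2j} \pmod 2 &&\text{at each negative eigenvalue}.
\end{align*}
There are no other leaves (Theorem \ref{th:leaves}). The energy is bounded below exactly on the exceptional leaves. We compute its infimum and decide when it is attained (Theorem \ref{th:energy}).

We work with $L^2$ connections on an interval, as in the description, by Cabrera, Gualtieri and Meinrenken \cite{CGM}, of the Lie--Poisson structure on connections as a Dirac structure which reduces, along the holonomy map, to the Cartan--Dirac structure. For $n=2$, the relation with group-valued moment maps is developed in \cite{AM}. In this approach periodicity is a boundary condition on gauge parameters, and not on connections. We cut the circle, and study a leaf as a family of spaces of curves with prescribed end frames, parametrized by a conjugacy class. By a theorem of M.~Shapiro, each of these spaces has a component of non-convex curves, and at most one other component, which consists of convex curves. The difficulty is to decide whether the two kinds of curves stay apart as the holonomy runs through the conjugacy class.

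We decide this by letting the solutions of $Ly=0$ evolve under the heat equation. This flow is tangent to the leaves and decreases the energy. It breaks down only if the energy tends to $-\infty$, and its behavior for large time can be read off from the Jordan form. Its ingredients have well-known precedents. The control of zeros by the heat equation goes back to Sturm (see \cite{An}), and Wronskians of solutions of the heat equation are familiar from the KP hierarchy \cite{FN}. A discrete heat flow was used by Galashin, Karp and Lam \cite{GKL} to contract the totally nonnegative Grassmannian, which is a discrete model for closed convex curves.

\section{The holonomy of a differential operator}

Let $G=\on{GL}_n^+(\R)$, with the metric $\tr(XY)$ on its Lie algebra, and let $\wt G$ be its universal cover. Unless stated otherwise $n\ge3$, so that $\wt G\to G$ is a double cover.

\subsection{The Lie--Poisson structure on connections}
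Let $\A$ be the Hilbert space of matrix-valued $L^2$ functions on $[0,1]$. For $A\in\A$, let $\Gamma$ be the solution of $\Gamma'=\Gamma A$ with $\Gamma(0)=1$. The \emph{holonomy} is $\Hol(A)=\Gamma(1)$, and the path $\Gamma$ defines a lift $\wt\Hol(A)\in\wt G$. Both maps are smooth.

Following \cite[Section 5]{CGM}, we regard the Lie--Poisson structure as the Dirac structure whose fiber at $A$ is the graph of the operator
\[ \p_A\xi=\xi'+[A,\xi],\qquad \xi\in H^1,\quad \xi(0)=\xi(1). \]
Its reduction along $\Hol$ is the Cartan--Dirac structure. We need the following part of this statement. Without the boundary condition, every tangent vector is of the form $\p_A\xi$, where $\xi(0)$ may be prescribed at will, and
\[ (T_A\Hol)(\p_A\xi)=\Hol(A)\,\xi(1)-\xi(0)\Hol(A). \]
Hence a tangent vector is $\p_A\xi$ for a \emph{periodic} $\xi$ if and only if its image is tangent to the conjugacy class of $\Hol(A)$.

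Let $\A^+\subseteq\A$ be the convex set of piecewise smooth connections such that $A_{ij}=0$ for $i>j+1$, and such that the entries $A_{j+1,j}$ have a positive lower bound. We call a connection \emph{smooth} if it is smooth as a function on $\R/\Z$.

\begin{lemma}\label{lem:subm}
Let $A\in\A^+$, and let $I\subseteq[0,1]$ be a non-empty open interval. Then $T_A\Hol$ is surjective on the space of smooth variations of the last column of $A$ with support in $I$.
\end{lemma}
\begin{proof}
A variation $a$ changes the holonomy by $\big(\int_0^1\Gamma a\Gamma^{-1}dt\big)\Hol(A)$. Let $r_1,\dots,r_n$ be the rows of $\Gamma^{-1}$. If a matrix $X$ is orthogonal to all of these integrals, then $r_nX=0$ on $I$. Since $r_i'=-\sum_{j\ge i-1}A_{ij}r_j$ with $A_{i,i-1}>0$, it follows successively that $r_{n-1}X=\dots=r_1X=0$. Thus $X=0$.
\end{proof}

\subsection{The Adler--Gelfand--Dickey structure}
We give $\LL$ the $C^\infty$ topology. An operator $L\in\LL$ is identified with its \emph{companion connection} $A\in\A^+$, with subdiagonal entries $1$, last column $-(u_n,\dots,u_1)^\top$, and all other entries zero. Then $\Gamma=(\gamma,\gamma',\dots,\gamma^{(n-1)})$, where the coordinates of $\gamma\colon\R\to\R^n$ are a basis of $V=\ker L$. The holonomy has the same Jordan form as the restriction to $V$ of the shift
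\[ (My)(t)=y(t+1). \]
For a Jordan form $J$ of an element of $G$, let $\LL_J$ be the set of operators whose holonomy has Jordan form $J$.

The Adler--Gelfand--Dickey structure is the Drinfeld--Sokolov reduction of the Lie--Poisson structure \cite{DS}. Its Hamiltonian vectors at $A$ are exactly the vectors $\p_A\xi$, with $\xi$ smooth and periodic, that are tangent to the space of companion connections. By the discussion above, they form the pre-image of the tangent space to the conjugacy class. Since $\Hol|_\LL$ is a submersion by Lemma \ref{lem:subm}, we recover the following description.

\begin{proposition}[\cite{OK}]\label{prop:OK}
The symplectic leaves of $\LL$ are the path components of the sets $\LL_J$.
\end{proposition}

In particular, $\wt\Hol$ maps each leaf into a single conjugacy class of $\wt G$.

\subsection{Statement of the classification}
An operator is \emph{convex} (or disconjugate) on an open interval if no non-zero solution has $n$ or more zeros in that interval, counted with multiplicity. A \emph{leaf} is called convex if all of its operators are convex on all open intervals of length $1$.

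Fix a Jordan form $J$. For an eigenvalue $\mu\in\C^\times$, let $m_1\ge m_2\ge\cdots$ be the sizes of its Jordan blocks, continued by zeros. Enumerate the logarithms $\lambda_1,\lambda_2,\dots$ of $\mu$ in such a way that the numbers $\omega_i=|\Im\lambda_i|$ are non-decreasing. The dependence on $\mu$ is suppressed from the notation.

A \emph{level} of $\mu$ is a maximal set of indices with the same $\omega_i$. If $\mu$ is not real, all levels have one element. For $\mu>0$ the levels are $\{1\},\{2,3\},\{4,5\},\dots$, and for $\mu<0$ they are $\{1,2\},\{3,4\},\dots$. The \emph{defect} of a double level $\{i,i+1\}$ is $d=m_i-m_{i+1}$.

\begin{definition}
The Jordan form $J$ is \emph{admissible} if all defects are even, and \emph{balanced} if all defects are zero. We put
\[ e(J)=\hh\sum_\mu\sum_i m_i\Re(\lambda_i^2). \]
If $J$ is balanced, we denote by $L_J\in\LL_J$ the real operator $\prod_\mu\prod_i(\p-\lambda_i)^{m_i}$.
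\end{definition}

\begin{theorem}[Classification of leaves]\label{th:leaves}
Let $n\ge3$.
\begin{enumerate}
\item[(a)] The map $\wt\Hol$ induces a bijection between the non-convex leaves of $\LL$ and the conjugacy classes of $\wt G$.
\item[(b)] The set $\LL_J$ contains exactly one convex leaf if $J$ is admissible, and none otherwise. This leaf has the weak homotopy type of a torus, whose dimension is the number of double levels with non-zero defect.
\end{enumerate}
\end{theorem}

\begin{theorem}[Positive energy theorem]\label{th:energy}
Let $n\ge3$. The energy is bounded below on a leaf if and only if the leaf is convex. Its infimum on the convex leaf in $\LL_J$ is $e(J)$. The infimum is attained if and only if $J$ is balanced, and then only at $L_J$.
\end{theorem}

The proofs will be completed in Section \ref{sec:convex}.

\section{Non-convex leaves}\label{sec:nonconvex}

In this section we prove part (a) of Theorem \ref{th:leaves}. It is convenient to work in $\A^+$, where connections may be cut and reassembled.

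\subsection{Curves with prescribed end frames}
Let $B\subseteq G$ be the group of upper triangular matrices with positive diagonal. Note that $B$ is a convex set of matrices.

Let $A\in\A^+$ be smooth, and let $\gamma$ be the first column of $\Gamma$. Then $(\gamma,\dots,\gamma^{(n-1)})=\Gamma b$ for a smooth periodic map $b\colon\R\to B$. Hence the coordinates of $\gamma$ span the kernel of an operator $L_A\in\LL$. This operator depends continuously on $A$, and $\wt\Hol(L_A)$ is conjugate to $\wt\Hol(A)$. Denote by $\ell(A)$ the leaf through $L_A$, and call $A$ \emph{non-convex} if $L_A$ is not convex on $(0,1)$.

A \emph{Frenet path} is a smooth map $k\colon[0,1]\to\on{SO}(n)$ with $k(0)=1$ and $k^{-1}k'\in\A^+$. Equivalently, $k$ is the Frenet frame of a nondegenerate curve in $S^{n-1}$, given by its first column. It has a lifted end point in $\on{Spin}(n)$. The path is non-convex if some hyperplane through the origin meets the curve at least $n$ times in $(0,1)$, counted with multiplicity. We will use the following theorem of M.~Shapiro \cite{Sh}; see also \cite{Ani,SS}, and \cite{AS} for the formulation with arbitrary end points.

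\begin{theorem}[M.~Shapiro]\label{th:shapiro}
Let $n\ge3$ and $z\in\on{Spin}(n)$. The space of Frenet paths with lifted end point $z$ is non-empty, and all of its non-convex elements lie in a single path component.
\end{theorem}

Given $A\in\A^+$, the Gram--Schmidt process gives $\Gamma=k\beta$, where $\beta$ takes values in $B$. If $A$ is smooth, then $k$ is a Frenet path, and it is non-convex exactly when $A$ is. Conversely, the product of any Frenet path with any smooth path in $B$ starting at $1$ defines a connection in $\A^+$.

\subsection{Inserting loops}
\begin{lemma}\label{lem:loops}
For every $A\in\A^+$ there is a smooth non-convex $A'\in\A^+$ with $\wt\Hol(A')=\wt\Hol(A)$. If $A$ is a companion connection, then $A'$ may be taken to be a companion connection with arbitrarily negative energy.
\end{lemma}
\begin{proof}
Replace $A$ by $0$ on a short interval $[0,\eps]$. This is a small change in $L^2$. By Lemma \ref{lem:subm} and the implicit function theorem, the lifted holonomy can be restored by changing the last column on $(\hh,1)$.

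Next, replace $0$ on $[0,\eps]$ by the companion matrix $R$ of the constant coefficient operator with roots
\[ 4\pi i q(n+1-2j)/\eps,\qquad j=1,\dots,n, \]
where $q$ is a large integer. We have $\exp(\eps R/2)=1$ in $G$, and hence $\exp(\eps R)=1$ in $\wt G$. The lifted holonomy is therefore unchanged. The operator has solutions with many zeros in $(0,\eps)$, and this interval contributes a negative multiple of $q^2$ to the energy.

Finally, mollify the connection on the circle, and correct the holonomy once more on $(\hh,1)$. If the mollifier has small support, the zeros persist. In the companion case the energy changes by an arbitrarily small amount, since it is continuous in $L^2$.
\end{proof}

\begin{proposition}\label{prop:nonconvex}
For each conjugacy class $C\subseteq\wt G$, there is exactly one non-convex leaf with lifted holonomy in $C$. The energy is not bounded below on this leaf.
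\end{proposition}
\begin{proof}
By Theorem \ref{th:shapiro} and Lemma \ref{lem:loops}, every $g\in\wt G$ is the lifted holonomy of a smooth non-convex $A\in\A^+$. We claim that $\ell(A)$ depends only on $g$.

Let $A_0,A_1$ be two choices, and write $\Gamma_i=k_i\beta_i$. Then $k_0,k_1$ have the same lifted end point, and $\beta_0(1)=\beta_1(1)$. Join $k_0$ to $k_1$ by a family $k_\tau$ as in Theorem \ref{th:shapiro}, and put $\beta_\tau=(1-\tau)\beta_0+\tau\beta_1$. The paths $k_\tau\beta_\tau$ define a family in $\A^+$ with lifted holonomy $g$. These connections may jump at the cut point, but by Lemma \ref{lem:smoothing} the family can be replaced by one of smooth connections. This proves the claim. We write $\ell(g)=\ell(A)$.

The $n$ zeros that make $A$ non-convex lie in some interval $(0,1-\delta)$. By Lemma \ref{lem:subm}, the map $\wt\Hol$ has a local section through $A$, consisting of smooth connections that agree with $A$ on $[0,1-\delta]$. All of these are non-convex. Hence $\ell(g)$ is locally constant on $C$, and so it is constant.

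Translations of the circle preserve the leaves. Every non-convex leaf therefore contains an operator that is not convex on $(0,1)$, and so is of the form $\ell(g)$. The last assertion follows by applying Lemma \ref{lem:loops} to an operator in the leaf.
\end{proof}

\section{The heat flow}\label{sec:heat}

We now introduce a flow tangent to the leaves. In this section and the next, we allow $n\ge2$.

\subsection{Definition of the flow}
Let $\V_J$ be the set of $M$-invariant subspaces $V\subseteq C^\infty(\R)$ of dimension $n$, such that $M|_V$ has Jordan form $J$. A family of subspaces is continuous if it locally has bases that are continuous in $C^\infty(\R)$. The map $L\mapsto\ker L$ identifies $\LL_J$ with the open subset of $\V_J$ on which the Wronskian has no zeros.

Let $V_\mu\subseteq V\otimes\C$ be the generalized eigenspace for $\mu$. By Floquet theory, its elements have Fourier expansions
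\begin{equation}\label{eq:fourier}
y(t)=\sum_{e^\lambda=\mu}p_\lambda(t)\,e^{\lambda t},
\end{equation}
where the $p_\lambda$ are polynomials of degree less than $n$, decreasing rapidly with $\lambda$. The nilpotent operator $N=\log(M/\mu)$ acts by $p_\lambda\mapsto p_\lambda'$. Thus $\p$ acts on the $\lambda$-component as $\lambda+N$, and the heat operator $e^{s\p^2}$, $s\geq 0$, acts as $e^{s(\lambda+N)^2}$. The heat operator is injective and commutes with $M$, so it defines a continuous semiflow
\[ V\mapsto V_s=e^{s\p^2}V \]
on $\V_J$. For $s>0$ the functions $e^{s\p^2}y$ are real analytic in $(s,t)$ and entire in $t$.

Fix a basis of $V$, and let $W(s,t)$ be the Wronskian of its image in $V_s$. If $V=\ker L$, let $T\in(0,\infty]$ be the first time at which $W(s,\cdot)$ has a real zero. For $0\le s<T$ we have $V_s=\ker L_s$, where $L_s$ is a path in the leaf through $L$. We say that $L$ is \emph{complete} if $T=\infty$, and that a leaf is complete if all of its operators are.

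\subsection{Dissipation of energy}
Put
\[ h(s)=\int_0^1\log|W(s,t)|\,dt. \]

\begin{lemma}\label{lem:diss}
For $s<T$, the coefficients of $L_s$ satisfy
\begin{equation}\label{eq:evol}
\p_su_j=u_j''+2u_{j+1}'-2u_1'u_j,
\end{equation}
where $u_{n+1}=0$. Furthermore,
\begin{equation}\label{eq:diss}
E(L_s)=\hh\,\frac{dh}{ds},\qquad \frac{d}{ds}E(L_s)=-\int_0^1(u_1')^2\,dt.
\end{equation}
\end{lemma}
\begin{proof}
The operator $\p_sL_s+L_s\p^2$ annihilates $V_s$. Hence it equals $QL_s$ for a monic operator $Q$ of order two. The coefficients of $\p^{n+1}$ and $\p^n$ give $Q=\p^2-2u_1'$, and the remaining coefficients give \eqref{eq:evol}. It follows that
\[ \frac{dE}{ds}=\int_0^1\Big(u_1\big(u_1''+2u_2'-2u_1u_1'\big)-\big(u_2''+2u_3'-2u_1'u_2\big)\Big)dt=-\int_0^1(u_1')^2dt. \]

Let $D_1$ and $D_2$ be the determinants obtained from $W$ by replacing the last two orders of differentiation, $(n-2,n-1)$, with $(n-2,n+1)$ and $(n-1,n)$ respectively. Then $W_{tt}=D_1+D_2$ and $W_s=D_1-D_2$. The equation $L_sy=0$ gives $W_t=-u_1W$ and $D_2=u_2W$. For $w=\log|W|$, we obtain
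\[ w_s=w_{tt}+u_1^2-2u_2. \]
Since $w_t=-u_1$ is periodic, integration over $t$ gives $dh/ds=2E$.
\end{proof}

\subsection{Breakdown of the flow}
\begin{lemma}\label{lem:blowup}
Suppose $T<\infty$. Then $E(L_s)\to-\infty$ as $s\uparrow T$. For $s$ close to $T$, the operator $L_s$ fails to be convex on some interval of length less than $1$.
\end{lemma}
\begin{proof}
Let $W(T,t_0)=0$. Choose a basis of $V_T$ with $y_j=(t-t_0)^{d_j}+\cdots$, where $d_1<\dots<d_n$. Since the Wronskian vanishes at $t_0$, we have $d_n\ge n$. Let $y_j(s,t)$ be the corresponding solutions of the heat equation. Their Taylor expansions at $(T,t_0)$ give
\[ \sigma^{-d_j/2}\,y_j(T-\sigma,\,t_0+\sqrt\sigma\,x)\longrightarrow H_{d_j}(x)\qquad(\sigma\downarrow0), \]
locally uniformly with all derivatives. Here $H_d=e^{-\p_x^2}x^d$ is a rescaled Hermite polynomial, which has $d$ simple real zeros. Thus $y_n(T-\sigma,\cdot)$ has at least $n$ zeros in an interval of length $O(\sqrt\sigma)$. This proves the second assertion.

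After the same rescaling, $W$ converges to the Wronskian $P$ of $H_{d_1},\dots,H_{d_n}$. This is a polynomial of degree $\sum_j(d_j-j+1)>0$, so $(\log|P|)''$ does not vanish identically. On a compact $x$-interval containing no zero of $P$, we have $u_1'=-\sigma^{-1}\big((\log|P|)''+o(1)\big)$. Hence, at time $T-\sigma$,
\[ \int_0^1(u_1')^2dt\ge c\,\sigma^{-3/2} \]
for some $c>0$. The right hand side is not integrable at $\sigma=0$, and the first assertion follows from \eqref{eq:diss}.
\end{proof}

\section{The Wronskian for large time}\label{sec:asympt}

The heat flow damps the components of \eqref{eq:fourier} in the order of their levels. In this section we determine which components survive.

\subsection{Principal subspaces}
Let $V\in\V_J$, and let $\mu$ be an eigenvalue. Denote by $\pi_k$ the projection of \eqref{eq:fourier} to the components $\lambda_1,\dots,\lambda_k$. For a level $\nu$ of $\mu$, let
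\[ U_\nu\subseteq\bigoplus_{i\in\nu}\C[t]\,e^{\lambda_it} \]
be the space of level $\nu$ parts of those $y\in V_\mu$ whose components at all lower levels vanish. This space is $N$-invariant. The direct sum of the $U_\nu$, over all levels of all eigenvalues, is the complexification of a real $n$-dimensional space $\gr V$.

All $\lambda_i$ with $i\in\nu$ have the same value $a_\nu=\Re(\lambda_i^2)=(\log|\mu|)^2-\omega_i^2$. We put
\[ e(V)=\hh\sum_\nu a_\nu\dim U_\nu. \]

The module $\pi_k(V_\mu)$ has at most $k$ Jordan blocks, because $\ker N$ is one-dimensional on each component. It is also a quotient of $V_\mu$, so its $i$-th block has size at most $m_i$. Thus
\begin{equation}\label{eq:rank}
\dim\pi_k(V_\mu)\le m_1+\dots+m_k.
\end{equation}
We call $V$ \emph{principal} if equality holds for all $\mu$, whenever $k$ is the last index of a level. Let $\PP_J\subseteq\V_J$ be the set of principal subspaces. It is open, and it is preserved by the heat flow. Summation by parts gives
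\begin{equation}\label{eq:abel}
e(J)-e(V)=\hh\sum_\mu\sum_k(\omega_{k+1}^2-\omega_k^2)\big(m_1+\dots+m_k-\dim\pi_k(V_\mu)\big).
\end{equation}
Hence $e(V)\le e(J)$, with equality if and only if $V$ is principal.

Suppose $V$ is principal. If $k$ is the last index of a level, then $\pi_k(V_\mu)$ has blocks $m_1,\dots,m_k$. By Lemma \ref{lem:jordan}, it follows that $U_\nu$ has blocks $m_i$, $i\in\nu$. This leaves only the following possibilities, where $\C[t]_{<m}$ denotes the polynomials of degree less than $m$.

For a single level $\nu=\{i\}$, we have $U_\nu=\C[t]_{<m_i}\,e^{\lambda_it}$.

Consider a double level, with logarithms $\lambda,\bar\lambda$, blocks $m\ge m'$, and defect $d=m-m'$. For dimension reasons, $U_\nu$ contains
\[ U^0=\C[t]_{<m'}\,e^{\lambda t}\oplus\C[t]_{<m'}\,e^{\bar\lambda t}, \]
and $U_\nu/U^0$ is cyclic of length $d$. If $d=0$, then $U_\nu=U^0$. If $d>0$, the quotient is invariant under complex conjugation, so it has a real generator, whose two components both have degree $m-1$. Let $f_j=N^j(t^{m-1}e^{\lambda t})$, and let $\bar f_j$ be its conjugate. Then $U_\nu/U^0$ has a basis
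\begin{equation}\label{eq:graph}
f_j+r(N)\bar f_j,\qquad 0\le j<d,
\end{equation}
for a unique $r\in\C[N]/(N^d)$ with $r\bar r=1$. Such elements are of the form $r=e^{i\psi(N)}$ with $\psi$ real, so they form a space $S^1\times\R^{d-1}$.

Conversely, for any choice of the elements $r$, the sum of the resulting spaces $U_\nu$ defines an element of $\PP_J$. In particular, $\PP_J$ is non-empty.

\begin{proposition}\label{prop:principal}
\mbox{}
\begin{enumerate}
\item[(a)] Every leaf in $\LL_J$ meets $\PP_J$.
\item[(b)] The space $\PP_J$ is homotopy equivalent to a torus, whose dimension is the number of double levels with non-zero defect.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Let $V\in\LL_J$ and $V'\in\PP_J$. Choose isomorphisms $\iota\colon\R^n\to V$ and $\iota'\colon\R^n\to V'$ which intertwine a fixed matrix of Jordan form $J$ with $M$. For small $\eps$, the image of $\iota+\eps\iota'$ lies in the leaf through $V$. Being principal amounts to finitely many conditions of maximal rank, and these hold for $\iota'$. Hence they hold for $\iota+\eps\iota'$, for all but finitely many $\eps$.

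(b) For $0<\eps\le1$, multiply the $\lambda$-component in \eqref{eq:fourier} by $\eps^{(\Im\lambda)^2}$. This operation commutes with $M$ and with complex conjugation, and it preserves $\PP_J$. The ranks in \eqref{eq:rank} are constant on $\PP_J$, so bases of the $U_\nu$, and their lifts to $V_\mu$, may locally be chosen to depend continuously on $V$. After rescaling, these lifts converge as $\eps\to0$ to their parts in $U_\nu$. We obtain a deformation retraction $V\mapsto\gr V$ of $\PP_J$ onto the product of the spaces $S^1\times\R^{d-1}$ described above.
\end{proof}

\subsection{The leading terms}
For a multiset $\Lambda$ of $n$ complex numbers, let $p_1(\Lambda)$ be their sum and $p_2(\Lambda)$ the sum of their squares. Let $\mathcal B_J$ be the set of multisets obtained as follows.
\begin{itemize}
\item At a single level $\{i\}$, take $\lambda_i$ with multiplicity $m_i$.
\item At a double level, divide $m+m'$ between $\lambda$ and $\bar\lambda$ as evenly as possible.
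\end{itemize}
There are two choices at each double level of odd defect. Thus $\mathcal B_J$ has a single element if and only if $J$ is admissible. All $\Lambda\in\mathcal B_J$ satisfy
\[ \Re p_1(\Lambda)=\log\det J,\qquad \Re p_2(\Lambda)=2e(J). \]
Let $\kappa$ be the sum of $\lfloor d^2/4\rfloor$ over all double levels.

\begin{proposition}\label{prop:asympt}
Let $V\in\V_J$. The following estimates hold as $s\to\infty$, uniformly for $t$ in compact subsets of $\C$.
\begin{enumerate}
\item[(a)] For every $\eps>0$, we have $W(s,t)=O(e^{(2e(V)+\eps)s})$.
\item[(b)] If $V$ is principal, there are constants $c_\Lambda\neq0$ such that
\[ s^{-\kappa}e^{-2e(J)s}\,W(s,t)=\sum_{\Lambda\in\mathcal B_J}c_\Lambda\,e^{is\Im p_2(\Lambda)}\,e^{tp_1(\Lambda)}+O(1/s). \]
For a continuous choice of bases on an open subset of $\PP_J$, the constants $c_\Lambda$ are continuous and the estimate is locally uniform in $V$.
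\end{enumerate}
\end{proposition}
\begin{proof}
Up to a constant factor, we may compute $W$ from a basis of $V\otimes\C$ that lifts bases of the spaces $U_\nu$. Let $y$ be such a lift of $y^0\in U_\nu$. For some $\delta>0$ and every $\eps>0$,
\[ e^{s\p^2}y^0=O(e^{(a_\nu+\eps)s}),\qquad e^{s\p^2}(y-y^0)=O(e^{(a_\nu-\delta)s}), \]
and the same holds for their $t$-derivatives. This proves (a). It also shows that $W$ differs from the Wronskian for $\gr V$ by $O(e^{(2e(V)-\delta/2)s})$. For (b) we may therefore assume $V=\gr V$.

The Wronskian is a linear function of the wedge product of the basis, and we expand this product one level at a time. A single level contributes $e^{sm_i\lambda_i^2}$ times the wedge product of a basis of $\C[t]_{<m_i}e^{\lambda_it}$.

At a double level, the heat flow preserves $U^0$. It replaces $r$ in \eqref{eq:graph} by
\[ r_s(N)=e^{s(\bar\lambda^2-\lambda^2)}\;r(N)\,e^{2s(\bar\lambda-\lambda)N}, \]
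and multiplies the wedge product by $e^{s(m\lambda^2+m'\bar\lambda^2)}$. Expand the wedge product of the vectors $f_j+r_s(N)\bar f_j$ into monomials. A monomial is specified by the set $I$ of indices $j$ for which $f_j$ is absent, and the set $I'$ of indices for which $\bar f_j$ is present. Here $I,I'\subseteq\{0,\dots,d-1\}$ have the same cardinality $b$.

Up to sign, the coefficient of this monomial is a $b\times b$ minor of the matrix of multiplication by $r_s$. The coefficient of $N^j$ in $r(N)e^{2s(\bar\lambda-\lambda)N}$ is a polynomial in $s$, with leading term $r(0)(2s(\bar\lambda-\lambda))^j/j!$. The minor is therefore $e^{sb(\bar\lambda^2-\lambda^2)}$ times a polynomial in $s$ of degree at most
\[ \sum_{j\in I'}j-\sum_{j\in I}j\le b(d-b). \]
Equality in this inequality holds only for $I=\{0,\dots,b-1\}$ and $I'=\{d-b,\dots,d-1\}$. In that case, the coefficient of $s^{b(d-b)}$ is
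\[ r(0)^b\,\big(2(\bar\lambda-\lambda)\big)^{b(d-b)}\,\det\Big(\frac1{(d-b+j-i)!}\Big)_{0\le i,j<b}. \]
The determinant is the reciprocal of the product of the hook lengths of a $b\times(d-b)$ rectangle, so the coefficient is non-zero. Together with $U^0$, the corresponding monomial spans
\[ \C[t]_{<m-b}\,e^{\lambda t}\oplus\C[t]_{<m'+b}\,e^{\bar\lambda t}, \]
and its total exponential factor is $e^{s((m-b)\lambda^2+(m'+b)\bar\lambda^2)}$. The degree $b(d-b)$ takes its maximum $\lfloor d^2/4\rfloor$ exactly when the multiplicities $m-b$ and $m'+b$ are as equal as possible.

Now multiply over all levels. All exponential factors have modulus $e^{2e(J)s}$. The terms of degree $\kappa$ in $s$ are indexed by $\Lambda\in\mathcal B_J$, and all other terms have lower degree. The term indexed by $\Lambda$ represents the kernel of $\prod_{\lambda\in\Lambda}(\p-\lambda)$, whose Wronskian is a non-zero multiple of $e^{tp_1(\Lambda)}$. This gives the expansion.

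On $\PP_J$, the bases, their lifts and the elements $r$ can locally be chosen to depend continuously on $V$, with locally uniform bounds on the Fourier coefficients. This gives the last assertion.
\end{proof}

\section{Convex leaves}\label{sec:convex}

We first classify the complete leaves, for all $n\geq 2$, and then identify them with the convex ones.

\subsection{Complete leaves}
Let $\Omega_J\subseteq\LL_J$ be the set of complete operators whose kernel is principal. It is preserved by the heat flow.

\begin{lemma}\label{lem:limit}
If $L\in\Omega_J$, then $E(L_s)$ decreases to $e(J)$ as $s\to\infty$, and $J$ is admissible.
\end{lemma}
\begin{proof}
Consider the entire functions of period $1$,
\[ F_s(t)=s^{-\kappa}e^{-2e(J)s}(\det J)^{-t}\,W(s,t). \]
By Proposition \ref{prop:asympt}, every sequence $s\to\infty$ has a subsequence along which $F_s$ converges, locally uniformly on $\C$, to a trigonometric polynomial
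\[ F(t)=\sum_{\Lambda\in\mathcal B_J}c_\Lambda\,\theta_\Lambda\,e^{it\Im p_1(\Lambda)},\qquad|\theta_\Lambda|=1. \]
The highest frequency occurs for exactly one $\Lambda$. It is obtained by giving the larger multiplicity to the upper logarithm, at every double level of odd defect. Hence $F\neq0$. If $J$ is not admissible, this frequency is positive, and $F$ is not constant.

The integral $\int_0^1\log|F|\,dt$ is continuous under locally uniform convergence to a non-zero entire function, as one sees by factoring out the finitely many zeros near $[0,1]$. Hence $\int_0^1\log|F_s|\,dt$ stays bounded, and
\[ h(s)=2e(J)s+O(\log s). \]
Since $E(L_s)=\hh\, dh/ds$ is non-increasing, it converges to $e(J)$.

By \eqref{eq:diss}, there is now a sequence $s\to\infty$ along which $(\log|F_s|)''=-u_1'$ tends to $0$ in $L^2$. Along this sequence, the oscillation of the periodic function $\log|F_s|$ on $\R$ tends to $0$. Any limit $F$ along it is therefore constant, and so $J$ is admissible.
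\end{proof}

\begin{proposition}\label{prop:complete}
If $J$ is not admissible, then $\LL_J$ contains no complete leaf. If $J$ is admissible, then $\Omega_J$ is a leaf, and it is the only complete leaf in $\LL_J$. In this case the inclusion $\Omega_J\to\PP_J$ is a weak homotopy equivalence.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:principal}(a), every complete leaf in $\LL_J$ meets $\Omega_J$. In view of Lemma \ref{lem:limit}, this proves the first assertion.

Let $J$ be admissible. Then the expansion in Proposition \ref{prop:asympt}(b) has a single term. Hence $W(s,\cdot)$ has no real zeros for $s\ge s_0$, where $s_0$ is locally uniform on $\PP_J$. This has two consequences.

First, the heat flow carries every compact subset of $\PP_J$ into $\Omega_J$ in finite time. Since it preserves both spaces, the inclusion is a weak homotopy equivalence. By Proposition \ref{prop:principal}(b), the set $\Omega_J$ is non-empty and path connected.

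Second, $\Omega_J$ is open in $\LL_J$. Indeed, $\PP_J$ is open, and the absence of zeros of $W$ on $[0,s_0]\times[0,1]$ is an open condition.

It remains to show that $\Omega_J$ is closed in $\LL_J$. Let $L\in\LL_J$ be a limit of operators $L^{(k)}\in\Omega_J$. For each $s$ less than the breakdown time of $L$, we have $L^{(k)}_s\to L_s$. Lemma \ref{lem:limit} then gives
\[ E(L_s)\ge e(J). \]
By Lemma \ref{lem:blowup}, the operator $L$ is complete. Furthermore, \eqref{eq:diss} gives $h(s)\ge h(0)+2e(J)s$ for all $s\geq 0$. Comparing with Proposition \ref{prop:asympt}(a), we find $e(\ker L)\ge e(J)$. By \eqref{eq:abel}, the space $\ker L$ is principal. Thus $L\in\Omega_J$.
\end{proof}

\subsection{Proof of the main theorems}
Let $n\ge3$. We claim that the following properties of a leaf are equivalent:
\begin{enumerate}
\item[(i)] the leaf is convex;
\item[(ii)] the leaf is complete;
\item[(iii)] the energy is bounded below on the leaf.
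\end{enumerate}
Indeed, (i) implies (ii) by Lemma \ref{lem:blowup}. Next, (ii) implies (iii) by Proposition \ref{prop:complete} and Lemma \ref{lem:limit}. Finally, (iii) implies (i) by Proposition \ref{prop:nonconvex}.

Theorem \ref{th:leaves} now follows from Propositions \ref{prop:nonconvex}, \ref{prop:principal}(b) and \ref{prop:complete}. Lemma \ref{lem:limit} shows that the infimum of $E$ on $\Omega_J$ is $e(J)$. To finish the proof of Theorem \ref{th:energy}, we must find the operators at which it is attained.

Suppose $L\in\Omega_J$ has energy $e(J)$. Then $E(L_s)$ is constant, so $u_1'=0$ for all $s$. If $u_1,\dots,u_j$ are independent of $t$ for all $s$, then \eqref{eq:evol} reads $\p_su_j=2u_{j+1}'$. The left hand side is independent of $t$, and the right hand side has mean zero. Hence $u_{j+1}'=0$. By induction, $L$ has constant coefficients.

For a real operator with constant coefficients, the Jordan blocks of $U_\nu$ are the multiplicities of the roots at level $\nu$, and conjugate roots have equal multiplicities. Since $\ker L$ is principal, it follows that $J$ is balanced and $L=L_J$. Conversely, if $J$ is balanced, then $\ker L_J$ is principal and is fixed by the heat flow. Thus $L_J\in\Omega_J$, and $E(L_J)=e(J)$. \qed

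\subsection{The $W_n$-algebra}
The phase space of the classical $W_n$-algebra is $\LL^0=\{L\in\LL\mid u_1=0\}$. Its leaves are the path components of the sets $\LL^0\cap\LL_J$, where $\det J=1$ \cite{OK}.

\begin{corollary}
Theorems \ref{th:leaves} and \ref{th:energy} hold for $\LL^0$, with $G$ replaced by $\on{SL}_n(\R)$.
\end{corollary}
\begin{proof}
If $\det J=1$, the Wronskian is periodic. The maps $V\mapsto|W|^{-\tau/n}V$, $0\le\tau\le1$, define a deformation retraction $L\mapsto L^0$ of $\LL_J$ onto $\LL^0\cap\LL_J$. It does not change the zeros of solutions. The operator $L$ is obtained from $L^0$ by the substitution $\p\mapsto\p+u_1/n$, which gives
\[ E(L)=E(L^0)+\frac1{2n}\int_0^1u_1^2\,dt. \]
Hence corresponding leaves have the same infimum of the energy, and the same minimizers.
\end{proof}

\subsection{Examples}
\begin{example}
Suppose the eigenvalues $\mu_1,\dots,\mu_n$ are distinct. Then a convex leaf exists if and only if none of them is a negative real number. On this leaf we have the sharp inequality
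\[ \int_0^1\big(\hh u_1^2-u_2\big)dt\ \ge\ \hh\sum_j(\log\mu_j)^2, \]
where $\log$ is the principal branch.
\end{example}

\begin{example}
For $n=3$, the case treated in \cite{KS1,KS2}, there are three families of Jordan forms that are not admissible. They are $\on{diag}(-a,-b,c)$ and $\on{diag}(a,a,b)$, with $a,b,c>0$ and $a\neq b$, and the forms with a single eigenvalue and blocks $(2,1)$.
\end{example}

\begin{example}
The identity matrix is admissible exactly for odd $n$. It thus has three leaves for odd $n$ and two for even $n$, in agreement with \cite{Sh}. The matrix $J=(-1)^{n-1}$ is always balanced, and the operators in its convex leaf describe closed convex curves in $\R P^{n-1}$. For $u_1=0$ they satisfy
\[ \int_0^1u_2\,dt\le\frac{\pi^2\,n(n^2-1)}6, \]
with equality only for $\prod_{j=1}^n\big(\p-\pi i(n+1-2j)\big)$.
\end{example}

\begin{example}
The equivalence of (ii) and (iii) uses only Lemma \ref{lem:blowup}, Lemma \ref{lem:limit} and Proposition \ref{prop:complete}, so it also holds for $n=2$. In that case, the only Jordan forms that are admissible but not balanced consist of one block of size $2$ with a negative eigenvalue. We recover the orbit found in \cite{BFP}, on which the energy is bounded below but has no minimum.
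\end{example}

\begin{remark}
A \emph{string} with center $c\in\C$ is a set $\{c+\pi i(l+1-2j)\mid 1\le j\le l\}$. Passing to the transposed partitions shows that the operators $L_J$ are exactly the real operators with constant coefficients whose roots, counted with multiplicity, form a union of strings with $|\Im c|<\pi$. By Theorem \ref{th:energy}, these are the operators that minimize the energy on their leaf. After division by $2\pi i$, this is the pattern of characters and Stein complementary series in the spherical unitary dual of $\on{GL}_n$, as determined by Tadi\'c and Vogan \cite{Ta,Vo}. We do not have an explanation for this coincidence. Our heat flow is special to $\on{GL}_n$, and we make no claim about the Drinfeld--Sokolov reductions of other Lie algebras.
\end{remark}

\appendix

\section{Smoothing with fixed holonomy}

\begin{lemma}\label{lem:smoothing}
Let $A_\tau\in\A^+$, $0\le\tau\le1$, be a path that is continuous in $L^2$ and has constant lifted holonomy. Suppose that $A_0$ and $A_1$ are smooth. Then they are joined by a path of smooth connections in $\A^+$, continuous in $C^\infty$, with the same lifted holonomy.
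\end{lemma}
\begin{proof}
We may assume that the path is constant near its ends. By Lemma \ref{lem:subm} and compactness, there is a finite-dimensional space $Z$ of smooth variations of the last column such that $T_{A_\tau}\Hol|_Z$ is surjective for all $\tau$. Let $Z_\tau\subseteq Z$ be the orthogonal complement of its kernel.

Convolve $A_\tau$ on the circle with a positive mollifier of width $\eps\tau(1-\tau)$, leaving $A_0$ and $A_1$ unchanged. The result is a path $A'_\tau$ of smooth connections in $\A^+$, continuous in $C^\infty$. As $\eps\to0$, it converges to $A_\tau$ in $L^2$, uniformly in $\tau$.

For small $\eps$, the implicit function theorem gives a unique small $z_\tau\in Z_\tau$ such that $\wt\Hol(A'_\tau+z_\tau)=\wt\Hol(A_\tau)$. It depends continuously on $\tau$, and $z_0=z_1=0$. The path $A'_\tau+z_\tau$ has the required properties.
\end{proof}

\section{A lemma on Jordan blocks}

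\begin{lemma}\label{lem:jordan}
Let $X\to Y$ be a surjection of finite-dimensional vector spaces, intertwining nilpotent operators $N$. Suppose that $X$ has blocks $m_1\ge\dots\ge m_l$, and that $Y$ has blocks $m_1,\dots,m_k$, where $k<l$ and blocks of size zero are allowed. Then the kernel $U$ has blocks $m_{k+1},\dots,m_l$.
\end{lemma}
\begin{proof}
Put $q=m_{k+1}$. The spaces $N^qX$ and $N^qY$ both have dimension $\sum_{i\le k}(m_i-q)$. Hence $U\cap N^qX=0$. It follows that $N^qU=0$, and that $\ker(N^q|_X)\to\ker(N^q|_Y)$ is surjective.

All blocks of $Y$ have size at least $q$, so $\ker(N^j|_Y)=N^{q-j}\ker(N^q|_Y)$ for $j\le q$. Therefore $\ker(N^j|_X)\to\ker(N^j|_Y)$ is surjective for all $j\le q$, and
\[ \dim\ker(N^j|_U)=\sum_{i>k}\min(m_i,j). \]
These dimensions determine the blocks of $U$.
\end{proof}

\end{document}
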